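\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Sharp trace formulas]
{Sharp trace formulas of all orders for a class of tri-diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the tri-diagonal matrix with diagonal $k^2$ and off-diagonal entries
$zk^\alpha$, $0\le\alpha<2$, we prove that the regularized trace of order
$p$ exists if and only if $\alpha\le 2-3/(2p+2)$, and we evaluate it. This
answers a question of Djakov and Mityagin. For general off-diagonal entries
we give a necessary and sufficient condition for their trace formula.
\end{abstract}

\maketitle

MSC: 47B36, 47A55

\section{Introduction}

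This paper deals with the operators $L+zB$ in $\ell^2(\mathbb N)$, where
\begin{equation}\label{1}
L=\begin{bmatrix}1^2&0&0&\cdot\\0&2^2&0&\cdot\\0&0&3^2&\cdot\\
\cdot&\cdot&\cdot&\cdot\end{bmatrix},\quad
B=\begin{bmatrix}0&b_1&0&\cdot\\c_1&0&b_2&\cdot\\0&c_2&0&\cdot\\
\cdot&\cdot&\cdot&\cdot\end{bmatrix},\quad |b_k|+|c_k|=o(k^2).
\end{equation}
The entries may be complex, and we put $\beta_k=b_kc_k$. The spectrum is
discrete. We list the eigenvalues $E_1(z),E_2(z),\dots$ with algebraic
multiplicities, by increasing real part (and by imaginary part in case of a
tie). For fixed $n$ and small $|z|$,
$$E_n(z)=n^2+\sum_{k\ge1}a_{2k}(n)z^{2k}.$$
The \emph{regularized trace of order} $p=0,1,2,\dots$ is
$$
tr_p(z)=\lim_{N\to\infty}T_{N,p}(z),\qquad
T_{N,p}(z)=\sum_{n=1}^N\Big(E_n(z)-n^2-\sum_{k=1}^pa_{2k}(n)z^{2k}\Big).
$$
We say that $tr_p$ \emph{exists} if, on every disk $|z|<R$, the functions
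$T_{N,p}$ are analytic for large $N$ and converge uniformly.

P. Djakov and B. Mityagin \cite[Theorem 1]{DM} considered
$b_k,c_k=O(k^\alpha)$. They proved that $tr_0\equiv0$ if $\alpha<1/2$, and
that $tr_0(z)=-\ell z^2/2$ if $\alpha=1/2$ and $\beta_k/k\to\ell$. In
\cite[Section 7.6]{DM} they state, with a sketch of proof, that
$tr_1\equiv0$ for $\alpha<9/10$. They also pose the first of the following
two questions.
\vspace{2mm}

1. \emph{For which $\alpha$ does $tr_p$ exist?}

2. \emph{Which hypotheses does the formula for $tr_0$ really need?}
\vspace{2mm}

The basic example is
\begin{equation}\label{pow}
b_k=c_k=k^\alpha,\qquad 0\le\alpha<2.
\end{equation}
It includes the Mathieu matrices ($\alpha=0$) and the simplified
Jaynes--Cummings matrices ($\alpha=1/2$). More generally, we consider the
condition
\begin{equation}\label{A}
\begin{gathered}
\beta_k=\beta(k)\ \text{ for } k>x_0,\ \text{ where $\beta(x)$ is analytic
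and } O(|x|^{2\alpha})\\
\text{in some region } |x|>x_0,\ |\arg x|<\theta_0\quad(0<\theta_0<\pi/2).
\end{gathered}
\end{equation}

\begin{Theorem}\label{thm1}
Suppose (\ref{A}) holds with $0\le\alpha<2$, and set
$$\alpha_p=2-\frac{3}{2p+2}.$$

(a) If $\alpha<\alpha_p$, then $tr_p$ exists and $tr_p\equiv0$.

(b) If $\alpha=\alpha_p$ and $\beta_kk^{-2\alpha}\to\ell$, then $tr_p$ exists
and
$$tr_p(z)=-\kappa_p\,\ell^{\,p+1}z^{2p+2}.$$
Here $\kappa_p$ is the positive rational number (\ref{kappa});
$\kappa_0=\frac12$, $\kappa_1=\frac7{64}$, $\kappa_2=\frac9{64}$.

(c) If $\alpha>\alpha_p$ and $\beta_kk^{-2\alpha}\to\ell\ne0$, then the
sequence $(T_{N,p}(z))_N$ is unbounded for all but finitely many $z$.

In particular, in the case (\ref{pow}), $tr_p$ exists if and only if
$\alpha\le\alpha_p$.
\end{Theorem}

The exponents $\alpha_p=\frac12,\frac54,\frac32,\dots$ tend to $2$, so every
matrix (\ref{pow}) has a trace formula. The next theorem answers both
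questions when no regularity is assumed.

\begin{Theorem}\label{thm2}
Assume only (\ref{1}).

(a) The trace $tr_0$ exists if and only if $\beta_k/k$ has a finite limit
$\ell$, and then $tr_0(z)=-\ell z^2/2$. Moreover, the limit $\ell$ exists as
soon as $\sum(E_n(z)-n^2)$ converges in one of the following ways:
\begin{itemize}
\item[(i)] uniformly in a neighborhood of $0$;
\item[(ii)] at one point $z\ne0$, provided $\beta_k=o(k^2)$;
\item[(iii)] at one real point $z\ne0$, provided all $\beta_k\ge0$.
\end{itemize}

(b) Let $\alpha\ge0$. The trace $tr_p$ exists for all $B$ with
$\beta_k=O(k^{2\alpha})$ if and only if $\alpha<1-1/(2p+2)$. In that case
$tr_p\equiv0$.
\end{Theorem}

For $\alpha>1$, condition (\ref{A}) in Theorem \ref{thm1} cannot be replaced
even by $\beta_k=k^{2\alpha}+O(k^{-\infty})$; see Section 6.3. For real $z$
and nonnegative $\beta_k$, however, an arbitrary error $o(k)$ is harmless in
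the following sense.

\begin{Theorem}\label{thm3}
Let $0\le\alpha<2$, $\beta_k\ge0$ and $\beta_k=k^{2\alpha}+\ell k+o(k)$. If
$E_n^{(\alpha)}(z)$ are the eigenvalues in the case (\ref{pow}), then
$$\sum_{n=1}^\infty\big(E_n(z)-E_n^{(\alpha)}(z)\big)=-\frac\ell2z^2,
\qquad z\in\mathbb R.$$
\end{Theorem}

Abstract trace formulas with several perturbative corrections are due to
V.~Sadovnichii and V.~Podolskii \cite{SP1,SP2}. Z.~Fazullin and
N.~Abuzyarova \cite{FA} gave an abstract criterion for sums with brackets in
the symmetric case. Theorem \ref{thm2}(b) shows that Theorem \ref{thm1}
cannot follow from bounds on the size of $B$ alone. When $\alpha>1$ the
entries of $B$ are much larger than the gaps of $L$, and everything depends
on cancellation. In the case (\ref{pow}), J.~Adduci, P.~Djakov and
B.~Mityagin \cite{ADM} observed this cancellation by computing the leading
terms of $a_2(n),\dots,a_{12}(n)$.

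Section 2 develops the method of walks of \cite{DM}. In Section 3 we obtain
a quantization rule of Bohr--Sommerfeld type. Its model is Hill's evaluation
of an infinite determinant by trigonometric functions (see \cite{MW}; for
determinants of Jacobi matrices see \cite{SS}). In Section 4 we find the
leading terms in all orders and prove that the relevant ones do not vanish.
The theorems are proved in Section 5, and Section 6 contains examples.

\section{Sums of eigenvalues and their Taylor coefficients}

1. Let $B^{(M)}$ be obtained from $B$ by putting $b_k=c_k=0$ for $k\ge M$.
By (\ref{1}), $\|(B-B^{(M)})L^{-1}\|\to0$, so $BL^{-1}$ is compact. Also
\begin{equation}\label{form}
|\langle Bf,f\rangle|\le\tfrac12\sum_k(|b_k|+|c_k|)(|f_k|^2+|f_{k+1}|^2).
\end{equation}
Hence, for bounded $z$, the spectra of $L+zB$ and of all $L+zB^{(M)}$ lie in
one sector $|\im\lambda|\le\re\lambda+C$. By standard perturbation theory
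\cite[Chapters IV and VII]{K}, $\re E_n$ is continuous in $z$ and under the
limit $M\to\infty$. Wherever
\begin{equation}\label{gap}
\re E_N<\re E_{N+1},
\end{equation}
the sum $E_1+\dots+E_N$ is continuous in the same sense, and is analytic
in~$z$.

The characteristic polynomial of a finite section of $L+zB$ involves only
the numbers $v_k=z^2\beta_k$. Therefore the eigenvalues depend only on
$v=(v_k)$. For any sequence $v_k=o(k^4)$ we may thus write
$$E_n[v],\qquad S_N[v]=\sum_{n=1}^N(E_n[v]-n^2),$$
and realize $v$ by $z=1$, $b_k=c_k=\sqrt{v_k}$. Under (\ref{gap}),
$S_N[v+\zeta v']$ is analytic in $\zeta$; to see this, take instead
$c_k=(1+|v_k|+|v'_k|)^{1/2}$, $b_k=(v_k+\zeta v_k')/c_k$.

Define $\varphi_{2k}(N)=\varphi_{2k}(N;v)$ and $T_{N,p}[v]$ by
$$
S_N[wv]=\sum_{k\ge1}\varphi_{2k}(N)w^k\quad(|w|\text{ small}),\qquad
T_{N,p}[v]=S_N[v]-\sum_{k=1}^p\varphi_{2k}(N).
$$
Then $T_{N,p}(z)=T_{N,p}[z^2\beta]$.
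\vspace{3mm}

2. Consider closed walks $\omega=(j_0,\dots,j_{2k})$, $j_{2k}=j_0$, in
$\mathbb N$ with steps $\pm1$. Let $v(\omega)$ be the product of the $v_j$
over the $k$ upward steps $j\to j+1$. The following formula is a version of
those in \cite[Section 3]{DM}.

\begin{Lemma}\label{lemwalk}
We have
\begin{equation}\label{walk}
\varphi_{2k}(N)=\frac1{2k}\sum_\omega\frac{v(\omega)}{2\pi i}
\int_{\re\lambda=N^2+N}
\frac{d\lambda}{(\lambda-j_1^2)\cdots(\lambda-j_{2k}^2)},
\end{equation}
where the line is oriented upward and $\omega$ runs over the closed walks of
$2k$ steps that visit both $N$ and $N+1$. In particular,
$\varphi_2(N)=-v_N/(2N+1)$.
\end{Lemma}

\begin{proof}
By truncation we may assume that $v$ has finite support. Put
$R^0_\lambda=(\lambda-L)^{-1}$. For small $z$, integration over the circle
$|\lambda|=N^2+N$ gives
$$
S_N[z^2v]=\frac1{2\pi i}\oint\lambda\,d\log\det(1-zBR^0_\lambda)
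=\sum_{m\ge1}\frac{z^m}{m}\,\frac1{2\pi i}\oint
\operatorname{Trace}(BR^0_\lambda)^m\,d\lambda .
$$
The trace is a sum over closed walks. A walk whose poles all lie on one side
of the circle contributes zero. For the other walks we deform the circle
into the line.
\end{proof}

\begin{Proposition}\label{proprough}
Let $|v|_N=\sup_k|v_k|/(k+N)^2$. If $16|v|_N<1$, then (\ref{gap}) holds,
$S_N[v]=\sum_k\varphi_{2k}(N)$, and
\begin{equation}\label{rough}
|\varphi_{2k}(N)|\le\frac{2|v_N|}{N}\,(16|v|_N)^{k-1}.
\end{equation}
\end{Proposition}

\begin{proof}
On the line $\lambda=N^2+N+it$ we have $|\lambda-j^2|\ge(j+N)/2$ for all
$j$, so $\|BR^0_\lambda\|\le4|v|_N^{1/2}$. Thus the line contains no
$E_n[wv]$ when $16|w||v|_N<1$. By continuity, exactly $N$ eigenvalues lie to
its left. This gives the first two claims.

In (\ref{walk}) there are at most $2k\cdot4^k$ walks. Assign to a step
between $j$ and $j+1$ the factor
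$|v_j|^{1/2}|(\lambda-j^2)(\lambda-(j+1)^2)|^{-1/2}$, which is at most
$2|v|_N^{1/2}$. Each walk has two steps between $N$ and $N+1$, and together
they give at most $|v_N|/(N^2+t^2)$. Integration in $t$ yields
(\ref{rough}).
\end{proof}

3. For nonnegative $v$ we have two further facts.

\begin{Lemma}\label{lemfan}
If $0\le v_k\le v_k'$ for all $k$, then
$$S_N[v']\le S_N[v]\le N+\tfrac12-\sqrt{(N+\tfrac12)^2+v_N}.$$
\end{Lemma}

\begin{proof}
Take $b_k=c_k$ real. By Ky Fan's principle, $E_1+\dots+E_N$ is the minimum
of $\sum_1^N\langle(L+B)f_i,f_i\rangle$ over orthonormal systems in the
domain of $L$. Hence it is concave in each $b_j$. It is also even in $b_j$,
so it does not increase with $v_j$. Together with truncation, this gives the
first inequality. For the second, take the first $N-1$ unit vectors and the
lower eigenvector of the $2\times2$ block with indices $N,N+1$.
\end{proof}

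\section{Localization of the spectra for analytic entries}

1. Fix $0<\theta\le1/10$. In this section the constants $C$ depend only on
$\theta$, and $N$ is large. Put
$$\rho=\theta N,\qquad m=\lfloor\rho/20\rfloor,\qquad
U_a=\{x\in\mathbb C:\ |x-N|\le a\rho\}.$$
We consider sequences $v_k=o(k^4)$ given together with a function $v(x)$,
analytic on $U_5$, such that $v(k)=v_k$ at the integers of $U_5$. Set
$$
\varepsilon=\|v\|_N=\max\Big\{\sup_k\frac{|v_k|}{(k+N)^4},\
\max_{U_5}\frac{|v(x)|}{N^4}\Big\}.
$$
We assume that $\varepsilon$ is small in terms of $\theta$. For $\mu\in U_3$
let
$$t(x)=t(x,\mu)=\frac{v(x)}{(x^2-\mu^2)((x+1)^2-\mu^2)}.$$
If $x\in\mathbb N\cup U_5$ and $|x-\mu|\ge m$, then both factors of the
denominator have modulus at least $(|x|+N)^2/C$. So for these $x$ we have
$|t(x)|\le\tau:=C\varepsilon\le1/8$, and
\begin{equation}\label{contr}
\begin{gathered}
\Psi_x(r)=1-t(x)/r\ \text{ maps the disk } |r-1|\le2\tau\text{ into itself}\\
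\text{with Lipschitz constant at most }2\tau.
\end{gathered}
\end{equation}
Suppose that $|x-\mu|\ge2m$, and that $x\in\mathbb N$ or $|x-N|\le4\rho+1$.
Then we may define the logarithm of a finite continued fraction,
$$g(x,\mu)=\log\big(\Psi_x\circ\Psi_{x+1}\circ\dots\circ\Psi_{x+m-1}(1)\big),
\qquad|g|\le3\tau.$$
It is analytic in $\mu$, and in $x$ on the indicated part of the disk. Let
$\Gamma$ be the circle $|x-N|=\lfloor4\rho\rfloor+1/2$, and put
\begin{equation}\label{h}
h(\mu)=-\frac1{2\pi i}\oint_\Gamma g(x,\mu)\,dx .
\end{equation}
This function is analytic on $U_3$, and
\begin{equation}\label{hb}
|h|\le C\varepsilon N\ \text{ on }U_3,\qquad
|h'|\le C\varepsilon\ \text{ on }U_2.
\end{equation}

\begin{Proposition}\label{proploc}
There are $\varepsilon_0>0$ and $N_0$, depending only on $\theta$, such that
for $N\ge N_0$ and $\|v\|_N\le\varepsilon_0$ the eigenvalues $E_n=E_n[v]$
satisfy
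\begin{gather}
\re E_{N-1}+N\le\re E_N\le\re E_{N+1}-N,\label{l1}\\
E_N=\mu^2,\quad\text{where }\ \mu\in U_1,\quad
|\mu+h(\mu)-N|\le e^{-\rho},\label{l2}\\
|E_n-n^2|\le4N^2\quad\text{for }n\le N.\label{l3}
\end{gather}
\end{Proposition}

\begin{proof}
Truncation at $M>2N$ neither changes $h$ nor increases $\|v\|_N$, and
(\ref{l1})--(\ref{l3}) pass to the limit $M\to\infty$. So let $v$ have finite
support. By (\ref{form}),
$|\langle Bf,f\rangle|\le4\sqrt\varepsilon\,\langle(L+N^2)f,f\rangle$.
Hence each eigenvalue satisfies
\begin{equation}\label{sector}
\re\lambda>-N^2,\qquad|\im\lambda|\le8\sqrt\varepsilon\,(\re\lambda+N^2).
\end{equation}

Call an eigenvalue \emph{central} if $|\re\lambda-N^2|\le\rho N$. By
(\ref{sector}), a central eigenvalue is $\lambda=\mu^2$ with
$\mu\in U_{3/2}$. We use Lemma \ref{lemdet} below. Since
$|\sin\pi\zeta|\ge2\operatorname{dist}(\zeta,\mathbb Z)$, it gives an integer
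$n=n(\lambda)$ with
$$|\mu+h(\mu)-n|\le e^{-\rho}.$$
On the disk $|\zeta-\mu|\le1/4$, the function
$\sin\pi(\zeta+h(\zeta))+Q(\zeta)$ of that lemma differs from
$(-1)^n\sin\pi(\zeta-\mu)$ by $O(\varepsilon+e^{-\rho})$. By Rouch\'e's
theorem it has exactly one zero there. In view of (\ref{hb}), central
eigenvalues are therefore simple, and distinct ones $\mu^2,\mu'^2$ have
distinct integers $n,n'$. Moreover,
$$\mu-\mu'=(n-n')(1+\xi),\qquad\mu+\mu'=2N(1+\xi'),$$
with $|\xi|\le0.1$ and $|\xi'|\le0.15$. Thus the real parts of distinct
central eigenvalues differ by at least $N$.

Let $J$ be the set of $s\in[0,1]$ such that $E_N[sv]$ is central and its
integer is $N$. Clearly $0\in J$. On $J$ we have
$|\mu-N|\le C\varepsilon N+1$, so $|\re E_N-N^2|\le\rho N/2$ on the closure
of $J$. Near any point of this closure, $E_N$ is central and its real part
is separated from all the others. Hence $E_N$ is continuous in $s$ there.
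So is $h$, and the integer $n(E_N)$ is locally constant. Thus $J$ is open
and closed, and $1\in J$. This proves (\ref{l1}) and (\ref{l2}). Finally,
(\ref{l3}) follows from (\ref{sector}) and $\re E_N\le2N^2$.
\end{proof}

2. It remains to establish the equation used above.

\begin{Lemma}\label{lemdet}
Let $v$ have finite support, let $\varepsilon$ be small and $N$ large. There
is an analytic function $Q$ on $U_2$, with $|Q|\le e^{-\rho}$, such that the
zeros of
$$\sin\pi(\mu+h(\mu))+Q(\mu)$$
in $U_2$ are exactly the points $\mu$ for which $\mu^2$ is an eigenvalue,
with the same multiplicities.
\end{Lemma}

\begin{proof}
Define $D_j(\mu)$ by $D_j=1$ for large $j$ and
\begin{equation}\label{rec}
D_j=D_{j+1}-t(j)D_{j+2}.
\end{equation}
Then $D_1$ is the determinant of a large finite section of $L+B-\mu^2$,
divided by the product of its diagonal entries. So the zeros of
$D_1(\mu)\sin\pi\mu$ in $\re\mu>0$ are the square roots of the eigenvalues.

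The ratios $r_j=D_j/D_{j+1}$ satisfy $r_j=\Psi_j(r_{j+1})$. By
(\ref{contr}), $|r_j-1|\le2\tau$ for $j\ge2N$, so $D_{2N}$ is analytic and
has no zeros on $U_3$. Put
$$
D=\frac{D_1}{D_{2N}},\qquad
G(\mu)=\sum_{\substack{1\le j<2N\\ j\text{ outside }\Gamma}}g(j,\mu)
+\frac1{2i}\oint_\Gamma g(x,\mu)\cot\pi x\,dx,
$$
$$Q=e^{-G}D\sin\pi\mu-\sin\pi(\mu+h).$$
The functions $G$ and $Q$ are analytic on $U_3$, and $|G|\le C\varepsilon N$.
Only the bound on $Q$ has to be proved. We claim that
\begin{equation}\label{Q}
\log|Q(\mu)|\le20m-\pi|y|,\qquad\mu\in U_3,\quad y=\im\mu .
\end{equation}

\emph{The case $|y|\le3m$.} By (\ref{rec}),
$|D|\le2\prod_{j<2N}(1+|t(j)|)$. Let $j_0$ be an integer nearest to $\mu$.
If $|\mu-j_0|\ge1/4$, then $|t(j)|\le C\varepsilon N^2(1+|j-j_0|)^{-2}$ for
$j<2N$. Since $\prod_{j\ge1}(1+a^2/j^2)\le e^{\pi a}$ for $a\ge0$, we get
$$|D\sin\pi\mu|\le C\exp(C\sqrt\varepsilon N+\pi|y|).$$
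This argument works in the $1$-neighborhood of $U_3$ too, so the maximum
principle removes the restriction $|\mu-j_0|\ge1/4$. Therefore
$\log|Q|\le m+\pi|y|$. Since $2\pi|y|<19m$, (\ref{Q}) follows.

\emph{The case $y\ge3m$.} Now (\ref{contr}) applies to all $j\in\mathbb N$.
It gives
$$|\log r_j-g(j,\mu)|\le(2\tau)^m\le e^{-20\rho}\le e^{-2\pi y}.$$
Apply the residue theorem to $g\cot\pi x$ between $\Gamma$ and the circle
$|x-\mu|=2m$. On the latter circle $\cot\pi x=-i+O(e^{-2\pi(y-2m)})$, and
the integral of $g$ over it equals $-2\pi ih$. Thus
\begin{align*}
\sum_{j<2N}g(j,\mu)&=G-\frac1{2i}\oint_{|x-\mu|=2m}g\cot\pi x\,dx\\
&=G-\pi ih+O(Ne^{-2\pi(y-2m)}).
\end{align*}
As $D=\prod_{j<2N}r_j$, we obtain
$$e^{-G}D\sin\pi\mu
=\tfrac i2e^{-\pi i(\mu+h)}\big(1+O(Ne^{-2\pi(y-2m)})\big).$$
The main term cancels in $Q$, and
$|Q|\le CN\exp(\pi|h|+4\pi m-\pi y)$. This implies (\ref{Q}). The case
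$y\le-3m$ is the same with $i$ replaced by $-i$.

Finally, let $\mu\in U_2$. The mean of $|y|$ over the circle with center
$\mu$ and radius $\rho$ is at least $2\rho/\pi$. Since $\log|Q|$ is
subharmonic, (\ref{Q}) gives $\log|Q(\mu)|\le20m-2\rho\le-\rho$.
\end{proof}

3. The following consequence replaces (\ref{rough}) for analytic entries.

\begin{Proposition}\label{propT}
If $N\ge N_0$ and $\|v\|_N,\|v'\|_N\le a\le\varepsilon_0/8$, then
\begin{gather}
|T_{N,p}[v]|\le C_pN^3a^{p+1},\label{T1}\\
|T_{N,p}[v]-T_{N,p}[v']|\le C_pN^3a^p\,\|v-v'\|_N,\label{T2}
\end{gather}
where $C_p$ depends only on $p$ and $\theta$.
\end{Proposition}

\begin{proof}
By (\ref{l1}) and (\ref{l3}), $S_N[wv]$ is analytic and bounded by $4N^3$
for $|w|\,\|v\|_N\le\varepsilon_0$. By Cauchy's inequality,
$|\varphi_{2k}(N)|\le4N^3(\|v\|_N/\varepsilon_0)^k$. This proves (\ref{T1}),
even for $a\le\varepsilon_0/2$. Consequently $T_{N,p}[v+\zeta(v'-v)]$ is
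analytic and $O(N^3a^{p+1})$ on the disk $|\zeta|\le3a/\|v-v'\|_N$. This disk
contains $\zeta=1$, and the Schwarz lemma gives (\ref{T2}).
\end{proof}

\section{Asymptotics of the Taylor coefficients}

1. In this section we assume (\ref{pow}). From now on $\delta=2-\alpha$, and
$[w^k]$ denotes the coefficient of $w^k$. Put
\begin{equation}\label{f}
f_j=\frac1{4j}\binom{2j}{j}\binom{j\alpha-1/2}{2j-1}
=\frac1{2(j!)^2}\prod_{\nu=1}^{2j-1}\Big(\nu+\frac12-j\delta\Big),
\end{equation}
$F(w)=1+\sum_{j\ge1}f_jw^j$, and
\begin{equation}\label{gamma}
\gamma_k(\alpha)=\frac{2}{s(1-s)}\,[w^k]F(w)^s,\qquad s=2k\delta-2.
\end{equation}
The coefficient $[w^k]F^s$ is a polynomial in $\alpha$. It vanishes for
$s=0$, and also for $s=1$, because $f_k=0$ when $k\delta=3/2$. Hence
$\gamma_k$ is a polynomial with rational coefficients. For example,
$$\gamma_1=\tfrac12,\qquad\gamma_2=\tfrac14(\alpha^2-\alpha+\tfrac18).$$
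We define $\kappa_p=\gamma_{p+1}(\alpha_p)$. L'H\^opital's rule at $s=1$
gives
\begin{equation}\label{kappa}
\kappa_p=\frac{(2p)!}{2\,((p+1)!)^2}-2\,[w^{p+1}]\,F\log F,
\qquad\text{with }\ \delta=\frac3{2p+2}.
\end{equation}

\begin{Proposition}\label{propas}
In the case (\ref{pow}), for each $k\ge1$,
\begin{equation}\label{as}
\varphi_{2k}(N;\beta)=\big(-\gamma_k(\alpha)+O(1/N)\big)N^{3-2k\delta}.
\end{equation}
\end{Proposition}

\begin{proof}
Apply Section 3 to $v(x)=uN^{2\delta}x^{2\alpha}$, where $|u|$ is small.
Then $\|v\|_N\le C|u|$. In (\ref{h}) we may integrate over $|x-N|=4\rho$.
For fixed $j$, and uniformly in $|y-1|=4\theta$, $|\xi-1|\le\theta$,
$$t(Ny+j,N\xi)\to t_\infty=\frac{uy^{2\alpha}}{(y^2-\xi^2)^2}
\qquad(N\to\infty).$$
By (\ref{contr}), the continued fraction tends uniformly to the fixed point
of $r\mapsto1-t_\infty/r$ near $1$. Thus
$$-g(Ny,N\xi)\to-\log\frac{1+\sqrt{1-4t_\infty}}2
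=\sum_{j\ge1}\frac1{2j}\binom{2j}jt_\infty^j .$$
Taking $y^2$ as a new variable, we find that the residue of $t_\infty^j$ at
$y=\xi$ is $\frac12\binom{j\alpha-1/2}{2j-1}u^j\xi^{1-2j\delta}$. Hence,
uniformly,
$$\xi+h(N\xi)/N\to\xi F(u\xi^{-2\delta}).$$

By (\ref{l2}) and (\ref{hb}), every limit point $\xi$ of $\sqrt{E_N[v]}/N$
satisfies $\xi F(u\xi^{-2\delta})=1$ and $|\xi-1|\le C|u|$. For small $u$
this determines $\xi$. With $w=u\xi^{-2\delta}$ we obtain
$$N^{-2}E_N[v]\to F(w)^{-2},\qquad\text{where }\ w=uF(w)^{2\delta}.$$
By Proposition \ref{proploc}, the functions on the left are analytic in $u$
and uniformly bounded on a fixed disk. So their Taylor coefficients
converge, and Lagrange's inversion formula gives
\begin{equation}\label{a}
N^{2k\delta-2}a_{2k}(N)\to-\frac2k\,[w^{k-1}]\,F'F^{s-1}
=-(3-2k\delta)\,\gamma_k(\alpha).
\end{equation}

We cannot simply sum (\ref{a}), since its right side vanishes at the
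critical exponent. Instead we vary $\alpha$. For $N\ge k$, (\ref{walk})
represents $\varphi_{2k}(N)$ as a fixed finite sum of terms
$q(N)\prod_{\nu=1}^k(N+d_\nu)^{2\alpha}$. Here the integers $d_\nu$ and the
rational functions $q$ do not depend on $\alpha$. Hence, for large $N$,
$$\varphi_{2k}(N)=N^{3-2k\delta}\sum_{j\ge j_0}P_j(\alpha)N^{-j},$$
where the series converges, $j_0\le0$, and the $P_j$ are polynomials. It
follows that
\begin{align*}
a_{2k}(N)&=\varphi_{2k}(N)-\varphi_{2k}(N-1)\\
&=\big((3-2k\delta-j_0)P_{j_0}(\alpha)+O(1/N)\big)N^{2-2k\delta-j_0}.
\end{align*}
If $j_0<0$, then (\ref{a}), which holds for all $\alpha\in[0,2)$, forces
$P_{j_0}\equiv0$. So we may take $j_0=0$. Then (\ref{a}) gives the
polynomial identity $P_0=-\gamma_k$.
\end{proof}

For $k\le6$ the limits (\ref{a}) are the quantities tabulated in \cite{ADM}.
\vspace{3mm}

2. The polynomials $\gamma_k$ may vanish in $(0,2)$, as $\gamma_2$ shows.
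The sharpness of Theorem \ref{thm1} rests on the next lemma.

\begin{Lemma}\label{lempos}
If $1\le k\delta\le3/2$, then $\gamma_k(\alpha)>0$.
\end{Lemma}

\begin{proof}
Since $\gamma_1=1/2$, let $k\ge2$. Then $\delta\le3/4$ and $0\le s\le1$.
Consider $\psi(x)=x^\delta-x^{\delta-2}$ in the half-plane $\re x>0$. With
$x=(1+\zeta)/(1-\zeta)$, $|\zeta|<1$, we have
$$\psi=\frac{4\zeta}{(1-\zeta)^\delta(1+\zeta)^{2-\delta}},\qquad
\re\frac{\zeta}{\psi}\frac{d\psi}{d\zeta}
=\re\Big(\frac\delta2x+\frac{2-\delta}{2x}\Big)>0 .$$
By the classical criterion of starlikeness, $\psi$ is univalent. Its
boundary values are
$\psi(\pm iy)=e^{\pm i\pi\delta/2}(y^\delta+y^{\delta-2})$, $y>0$. So its
image is the plane slit along the two rays
$e^{\pm i\pi\delta/2}[t_*,\infty)$, where
$t_*=\min_{y>0}(y^\delta+y^{\delta-2})$.

The inverse function $X(t)$ satisfies
$$\re X>0,\qquad|X(t)|\le C(1+|t|)^{1/\delta},\qquad X^2=1+tX^\alpha .$$
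It extends continuously to each side of the slits. On the upper slit its two
values are $iy_\pm$, where $y_-\le y_+$ are the roots of
$y^\delta+y^{\delta-2}=|t|$. They are distinct for $|t|>t_*$. Since
$\psi(x)\sim x^\delta$ at infinity, $iy_+$ is taken on the side of smaller
$\arg t$.

Lagrange's formula, applied to $X^2-1$, gives
$[t^{2j}]X=\frac1{4j}\binom{j\alpha-1/2}{2j-1}$. By (\ref{f}),
\begin{equation}\label{FX}
F(z^2)=\frac1\pi\int_0^{\pi/2}\big(X(2z\cos\phi)+X(-2z\cos\phi)\big)\,d\phi .
\end{equation}
Therefore $F$ is analytic in the plane slit along
$e^{\pm i\pi\delta}[r_*,\infty)$, where $r_*=t_*^2/4$. There $\re F>0$ and
$|F(w)|\le C(1+|w|)^{1/(2\delta)}$.

Let $z=\sqrt r\,e^{i\pi\delta/2}$ with $r>r_*$. The points $-2z\cos\phi$ are
off the slits of $X$, because $\delta<1$. So by (\ref{FX}) the two boundary
values of $F$ at $w=re^{i\pi\delta}$ have the form
$$A(r)+iY_\pm(r),\qquad A>0,\quad Y_+>Y_-,$$
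and the sign $+$ belongs to the side of smaller $\arg w$.

Suppose $0<s<1$. As $F^s=O(|w|^{k-1/\delta})$ at infinity, we may move the
contour in Cauchy's formula for $[w^k]F^s$ onto the two slits. Their
contributions are complex conjugate. That of the upper slit is
\begin{multline*}
\frac{e^{-i\pi k\delta}}{2\pi i}\int_{r_*}^\infty
\big((A+iY_-)^s-(A+iY_+)^s\big)\frac{dr}{r^{k+1}}\\
=-\frac{s\,e^{-i\pi k\delta}}{2\pi}\int_{r_*}^\infty\!\int_{Y_-}^{Y_+}
(A+iy)^{s-1}\,\frac{dy\,dr}{r^{k+1}} .
\end{multline*}
Write $\arg(A+iy)=\pi/2-\vartheta$, so that $0<\vartheta<\pi$. Since
$k\delta=1+s/2$, the argument of $e^{-i\pi k\delta}(A+iy)^{s-1}$ is
$(1-s)\vartheta-3\pi/2$. Taking twice the real part, we get from
(\ref{gamma})
$$
\gamma_k(\alpha)=\frac2\pi\int_{r_*}^\infty\!\int_{Y_-}^{Y_+}
|A+iy|^{s-1}\,\frac{\sin((1-s)\vartheta)}{1-s}\,\frac{dy\,dr}{r^{k+1}}>0 .
$$

The quantities $r_*$, $A(r)$, $Y_\pm(r)$ are continuous in $\delta$, by
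(\ref{FX}) and bounded convergence. As $s\to0$ or $s\to1$, the factor
$\sin((1-s)\vartheta)/(1-s)$ tends to $\sin\vartheta>0$ or to $\vartheta>0$,
respectively. By Fatou's lemma, $\gamma_k>0$ at both endpoints as well.
\end{proof}

\section{Regularized traces}

1. \emph{Proof of Theorem \ref{thm1}.} Choose $\theta\le1/10$ with
$5\theta<\sin\theta_0$. By (\ref{A}), $\|\beta\|_N=O(N^{-2\delta})$. Fix $R$.
By Propositions \ref{proploc} and \ref{propT}, for large $N$ the function
$T_{N,p}(z)$ is analytic in $|z|\le R$, and uniformly there
\begin{equation}\label{O}
T_{N,p}(z)=O(N^{3-(2p+2)\delta}).
\end{equation}
The exponent is negative exactly when $\alpha<\alpha_p$. This proves (a).

Now let $\alpha\ge\alpha_p$ and $\beta_kk^{-2\alpha}\to\ell$. The functions
$N^{-2\alpha}\beta(Ny)$ form a normal family in a neighborhood of the disk
$|y-1|\le5\theta$. Their values at the points $y=k/N$ show that each limit
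function equals $\ell y^{2\alpha}$ for real $y$, and hence everywhere. As
$\alpha>0$, it follows that
$\|\beta-\ell x^{2\alpha}\|_N=o(N^{-2\delta})$. By (\ref{T2}), replacing
$\beta$ by $\ell x^{2\alpha}$ changes $T_{N,p}(z)$ by
$o(N^{3-(2p+2)\delta})$. Since
$T_{N,p}=\varphi_{2p+2}(N)z^{2p+2}+T_{N,p+1}$, we obtain from (\ref{as}) and
(\ref{O}) that
\begin{equation}\label{main}
T_{N,p}(z)=\big(-\gamma_{p+1}(\alpha)\,\ell^{\,p+1}z^{2p+2}+o(1)\big)
N^{3-(2p+2)\delta},
\end{equation}
uniformly in $|z|\le R$. For $\alpha=\alpha_p$ this is (b), and
$\kappa_p>0$ by Lemma \ref{lempos}.

In case (c), let $K$ be the largest integer with $K\delta<3/2$. Then
$K\ge p+1$. Either $K=1$, or $K\delta\ge\frac{3K}{2(K+1)}\ge1$. In both
cases $\gamma_K(\alpha)>0$. By (\ref{O}), $T_{N,K}(z)$ is bounded, so
$$T_{N,p}(z)=\sum_{k=p+1}^K\varphi_{2k}(N;\beta)z^{2k}+O(1).$$
By (\ref{main}), $\varphi_{2K}(N;\beta)=T_{N,K-1}(1)-T_{N,K}(1)$ is
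unbounded. Suppose $T_{N,p}(z)$ were bounded for $K-p$ distinct nonzero
values of $z^2$. Solving a Vandermonde system, we would find that
$\varphi_{2K}(N;\beta)$ is bounded. This contradiction proves (c). \qed
\vspace{3mm}

2. \emph{Proof of Theorem \ref{thm2}.} (a) If $\beta_k=o(k^2)$, then
$|\beta|_N\to0$. By Proposition \ref{proprough}, on each disk $T_{N,0}$ is
analytic for large $N$, and uniformly
\begin{equation}\label{T0}
T_{N,0}(z)=-\frac{\beta_Nz^2}{2N+1}\,(1+o(1)).
\end{equation}
This proves the sufficiency, the formula for $tr_0$, and case (ii). In case
(iii), Lemma \ref{lemfan} gives $\beta_N=O(N)$, so (ii) applies.

In case (i), $E_n(z)-n^2\to0$ uniformly on a disk about $0$. So for large
$N$, (\ref{gap}) holds on that disk and $T_{N,0}$ is analytic there. By
Weierstrass' theorem, its Taylor coefficient $-\beta_N/(2N+1)$ converges.

(b) Put $\alpha^*=1-1/(2p+2)$. If $\alpha<\alpha^*$, then
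$|\beta|_N=O(N^{2\alpha-2})$, and (\ref{rough}) gives
$$T_{N,p}(z)=O(N^{1-(2p+2)(1-\alpha)})\to0$$
uniformly on disks. For the converse, let $b_k=c_k=k^{\alpha^*}$ for odd $k$
and $b_k=c_k=0$ for even $k$. The matrix splits into $2\times2$ blocks. For
small $w$,
$$S_N[w\beta]=N+\tfrac12-\sqrt{(N+\tfrac12)^2+w\beta_N}.$$
Hence $\varphi_{2p+2}(N)$ vanishes for even $N$, and tends to
$-\binom{1/2}{p+1}\ne0$ along odd $N$. So $tr_p$ does not exist. \qed
\vspace{3mm}

3. \emph{Proof of Theorem \ref{thm3}.} For $\alpha\le1/2$ the claim follows
from (\ref{T0}). Let $\alpha>1/2$, write $\beta^0_k=k^{2\alpha}$, and fix
$\eta>0$. Put
$$\beta_k^\pm=k^{2\alpha}+(\ell\pm\eta)k\ \ (k\ge k_0),\qquad
\beta_k^\pm=\beta_k\ \ (k<k_0).$$
If $k_0$ is large, then $0\le\beta_k^-\le\beta_k\le\beta_k^+$ for all $k$.
The sequences $\beta^\pm$ satisfy (\ref{A}), and
$\|\beta^\pm-\beta^0\|_N=O(N^{-3})$. By (\ref{T2}) with $p=1$,
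$$S_N[z^2\beta^\pm]-S_N[z^2\beta^0]
=-\frac{(\ell\pm\eta)N}{2N+1}z^2+O(N^{-2\delta}).$$
By Lemma \ref{lemfan}, $S_N[z^2\beta]$ lies between $S_N[z^2\beta^+]$ and
$S_N[z^2\beta^-]$. Let $N\to\infty$ and then $\eta\to0$. \qed

\section{Conclusion; comments and questions}

1. The statement in \cite[Section 7.6]{DM} that $tr_1\equiv0$ for
$\alpha<9/10$ is made for all $b_k,c_k=O(k^\alpha)$, although its sketch of
proof uses formulas derived for (\ref{pow}). By Theorem \ref{thm2}(b), in
that generality it holds only for $\alpha<3/4$. In the case (\ref{pow}) it
is true, and by Theorem \ref{thm1} its exact range is $\alpha<5/4$.
\vspace{3mm}

2. The condition $\beta_k=o(k^2)$ in case (ii) of Theorem \ref{thm2}(a) is
sharp. Split the matrix into $4\times4$ blocks by putting $\beta_{4j}=0$. In
a block with diagonal $q_1<q_2<q_3<q_4$, let the three products $b_kc_k$ be
$$\beta'=(q_4-q_1)(q_4-q_2),\quad\beta''=-\beta'-\beta''',\quad
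\beta'''=(q_3-q_1)(q_4-q_1).$$
At $z=1$ the characteristic polynomial of the block differs from
$\prod(q_j-\lambda)$ by
$$\beta'\beta'''-\beta'(q_3-\lambda)(q_4-\lambda)
-\beta''(q_1-\lambda)(q_4-\lambda)-\beta'''(q_1-\lambda)(q_2-\lambda).$$
This expression has degree at most one and vanishes at $q_1$ and $q_4$, so
it is zero. Thus $E_n(1)=n^2$ for all $n$, while $\beta_k=O(k^2)$ and
$\beta_k/k$ is unbounded.
\vspace{3mm}

3. The next example explains the role of analyticity in Theorem \ref{thm1}.

\begin{Proposition}
Let $1<\alpha<2$. There is a positive sequence $\beta$, with
$\beta_n=n^{2\alpha}+O(n^{-a})$ for every $a$, for which none of the traces
$tr_p$ exists.
\end{Proposition}

\begin{proof}
Start with $\beta_n=n^{2\alpha}$. By (\ref{walk}), $\varphi_{2k}(N)$ depends
only on the $\beta_n$ with $|n-N|<k$. For $k\ge2$, the entry $\beta_{N+k-1}$
occurs only in the walk going straight from $N$ to $N+k$ and back, and in
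its cyclic shifts. So it enters linearly. Computing the residue at
$\lambda=N^2$, we see that for fixed $k$ its coefficient has exact order
$N^{2(k-1)(\alpha-1)-1}$.

For every $k$ with $(k-1)(\alpha-1)>1$ and $2k\delta>3$, add
$N_k^{-(k-1)(\alpha-1)}$ to $\beta_{N_k+k-1}$. If $N_k$ grows fast enough,
then the ranges $|n-N_k|<k$ are disjoint and, in view of (\ref{as}), the new
sequence has $|\varphi_{2k}(N_k)|\ge k$. If $tr_p$ existed, Cauchy's
inequality on $|z|=1$ would bound these numbers.
\end{proof}

4. Under (\ref{A}), Proposition \ref{proploc} shows that, for large $n$,
$E_n(z)$ is analytic and $O(n^2)$ in a disk $|z|\le cn^{2-\alpha}$. Disks of
this size were suggested in \cite[Section 7.2]{DM}; for the Mathieu equation
they go back to H.~Volkmer \cite{V}. By Cauchy's inequality,
$$E_n(z)=n^2+\sum_{k=1}^pa_{2k}(n)z^{2k}+O(n^{2-(2p+2)(2-\alpha)}),
\qquad|z|\le R.$$
For $p=1$ the error is $O(n^{4\alpha-6})$. So the eigenvalue asymptotics of
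\cite[Theorem 2]{DM} extends from $\alpha\le2/3$ to all $\alpha<2$.
\vspace{3mm}

5. By (\ref{main}), the exceptional set in Theorem \ref{thm1}(c) is $\{0\}$
whenever $\gamma_{p+1}(\alpha)\ne0$. This is so for $p=0$ and $p=1$, and, by
Lemma \ref{lempos}, for $\alpha_p<\alpha\le2-1/(p+1)$. Is $\gamma_{p+1}$
positive on the whole interval $[\alpha_p,2)$ for every $p$?

\end{document}
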